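\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\DDD}{\mathbb D}
\newcommand{\GGG}{\mathbf G}
\newcommand{\FFF}{\mathbf F}
\newcommand{\LLL}{\mathcal L}
\newcommand{\UUU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Universality for common zeros]{Universality for common zeros of random analytic functions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study systems of $m\le d$ independent random analytic functions
$$
\GGG_n(z)=\sum_{k\in\N_0^d}\xi_k f_{k,n}z^k,\qquad z\in\C^d,
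$$
where the $\xi_k$ are non-degenerate and i.i.d.\ and the deterministic numbers $f_{k,n}$ have an exponential profile. If $\E\log^d(1+|\xi_0|)<\infty$, then the common zeros, normalized by $n^{-m}$, converge almost surely to a Monge--Amp\`ere current determined by the profile. The law of $\xi_0$ needs no regularity and may be discrete. For polynomials we show that the moment condition is necessary, and we find the exact condition for convergence in probability. The convergence theorem also holds without rotational symmetry, for arbitrary orthonormal bases of weighted polynomials and of sections of line bundles. This extends a theorem of Kabluchko and Zaporozhets to every dimension and codimension. The main tool is an $L^1$ estimate for $\log|\GGG_n|$ on an arbitrary analytic set whose volume is polynomial in $n$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
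Let $\xi_0,\xi_1,\ldots$ be independent copies of a complex random variable $\xi$ which is non-degenerate, that is, not a.s.\ constant. By a theorem of Ibragimov and Zaporozhets~\cite{IZ}, the zeros of $\sum_{k\le n}\xi_kz^k$ equidistribute on the unit circle almost surely if and only if $\E\log(1+|\xi|)<\infty$. Under the same condition, Kabluchko and Zaporozhets~\cite{KZ} treated series $\sum_k\xi_kf_{k,n}z^k$ with $|f_{k,n}|^{1/n}\approx f(k/n)$. Their main theorem says that the normalized zero measure converges in probability to a limit depending only on $f$. In \cite[Section~2.7]{KZ} they asked about almost sure convergence, about weights without rotational symmetry, and about systems of equations in several variables.

In $d$ variables the relevant conditions are
\begin{equation}\label{eq:moment}
\E\log^d(1+|\xi|)<\infty
\end{equation}
and the slightly weaker
\begin{equation}\label{eq:tail}
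\P[\log(1+|\xi|)>t]=o(t^{-d}),\qquad t\to\infty.
\end{equation}

Much is known for a \emph{single} equation. Bloom and Dauvergne~\cite{BD} proved a.s.\ convergence for the polynomial ensembles of~\cite{KZ} and noted that their method extends to series. Dauvergne~\cite{D} found necessary and sufficient conditions for polynomials orthogonal with respect to a fixed measure on $\C$. For weighted orthogonal polynomials on $\C^d$, Bloom, Dauvergne and Levenberg~\cite{BDL} proved convergence in probability under~\eqref{eq:tail}. Bayraktar and Bojnik~\cite{BB} considered polynomials on $\C^d$ with an exponential profile. They obtained convergence in probability under~\eqref{eq:tail} and, for $d>2$, a.s.\ convergence under~\eqref{eq:moment}.

Less is known for \emph{systems}. The Gaussian theory, which goes back to~\cite{SZ}, is developed in~\cite{DS,BS,S}. Bayraktar~\cite{B} allowed coefficients with a bounded density and with $\P[\log|\xi|>t]=O(t^{-\gamma})$, $\gamma>d+1$. For discrete coefficients the only result we know is that of Bayraktar and \c{C}elik~\cite{BC}. They proved convergence in probability for $d$ Kac polynomials with coefficients $\pm1$, by an argument which relies on the coefficients being integers.

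The difficulty is that the convergence of hypersurfaces does not imply the convergence of their intersections. One has to control $\log|\GGG_n|$ on the zero set of the other equations. A bounded density gives a bound on $\E\bigl|\log|\GGG_n(z)|\bigr|$ at every point, which can be integrated over that set. If $\xi$ has atoms, this expectation can be infinite.

We prove universality for systems with no regularity assumption on $\xi$. For any number $m\le d$ of equations, \eqref{eq:moment} gives a.s.\ convergence. For polynomials, \eqref{eq:tail} gives convergence in probability. Both conditions are necessary for every polynomial ensemble on $\C^d$ satisfying the profile assumptions of Section~\ref{subsec:profile}. The convergence statements also hold for general orthonormal bases, so they answer the three questions of~\cite{KZ} simultaneously.

Sections~\ref{subsec:invariant}--\ref{subsec:sections} describe the results for particular ensembles, and Section~\ref{subsec:general} contains the general theorem. The particular cases are deduced in Section~\ref{sec:special}. Section~\ref{sec:lower} proves the main estimate, and Section~\ref{sec:general} completes the proofs.

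\subsection{Notation}
We write $\lambda$ for Lebesgue measure and $\DDD_r(t)$ for the open disk in $\C$ with center $t$ and radius $r$. Open balls in $\C^d$ are denoted by $B=B(x,R)$, and $cB=B(x,cR)$. For $t\in\R_+^d=[0,\infty)^d$ let $|t|=\sum t_i$ and $|z^t|=\prod|z_i|^{t_i}$, with $0^0=1$. For $k\in\N_0^d$ let $k!=\prod k_i!$.

Put $dd^c=\frac i\pi\partial\bar\partial$ and $\beta=\frac i2\sum dz_j\wedge d\bar z_j$. A positive current $S$ of bidimension $(p,p)$ has trace measure $\sigma_S=S\wedge\beta^p/p!$, which dominates its coefficients up to a constant. If $S$ is closed and $V$ is a locally bounded plurisubharmonic (psh) function, then $dd^cV\wedge S:=dd^c(VS)$ is closed and positive. The resulting products $dd^cV_1\wedge\dots\wedge dd^cV_m$ put no mass on pluripolar sets~\cite{BT}.

A \emph{$p$-cycle} $Z$ in an open set $U\subset\C^d$ is a locally finite, possibly empty, sum of irreducible $p$-dimensional analytic sets with positive integer multiplicities. Its current of integration is $[Z]$, and $\sigma_Z=\sigma_{[Z]}$ is its volume measure. Let $p\ge1$ and let $G$ be a holomorphic function which vanishes identically on no component of $Z$. The Poincar\'e--Lelong formula~\cite{C} states that
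\begin{equation}\label{eq:PL}
dd^c(\log|G|\,[Z])=[Z\cdot G],
\end{equation}
where $Z\cdot G$ is the $(p-1)$-cycle of zeros of $G$ on $Z$. A system $G^1,\dots,G^m$ is \emph{proper} on $U$ if the cycles $U\cdot G^1$, $(U\cdot G^1)\cdot G^2,\ldots$ can be formed in this way. The last of them is the \emph{zero cycle} of the system. For $m=d$ its current is the measure counting the solutions with multiplicities.

Let $Z_n$ be the zero cycle of $m$ random series on an open set $\Omega$. We say that $n^{-m}[Z_n]\to S$ \emph{a.s.}\ if, with probability $1$, the following holds for every open $U\Subset\Omega$: for large $n$ the series converge locally uniformly and form a proper system on $U$, and $n^{-m}[Z_n]\to S$ weakly on $U$. This property is local. Convergence \emph{in probability} means that every subsequence has a further subsequence along which a.s.\ convergence holds.

\section{Statement of results}

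\subsection{The three invariant ensembles}\label{subsec:invariant}
Let $\xi_k$, $k\in\N_0^d$, be independent copies of a non-degenerate random variable $\xi$. Fix $\alpha>0$ and $\kappa\in\{1,0,-1\}$, and put $s_\alpha(z)=\sum_i|z_i|^{1/\alpha}$. On $\Omega=\{1+\kappa s_\alpha>0\}$ consider
\begin{equation}\label{eq:invariant}
\sum_{k\in\N_0^d}\xi_k\Bigl(\frac1{k!}\prod_{l=0}^{|k|-1}(n-\kappa l)\Bigr)^{\alpha}z^k .
\end{equation}
The values $\kappa=1,0,-1$ give the elliptic, flat and hyperbolic ensembles. For $\alpha=1/2$ they are attached to projective space, to $\C^d$ and to the unit ball.

\begin{theorem}\label{theo:invariant}
Let $Z_n$ be the zero cycle of $d$ independent copies of~\eqref{eq:invariant}. If~\eqref{eq:moment} holds, then $n^{-d}[Z_n]$ converges a.s.\ to the measure on $\Omega$ with Lebesgue density
$$
\frac{d!}{(2\pi\alpha)^d}\,\frac{|z_1\cdots z_d|^{\frac1\alpha-2}}{(1+\kappa s_\alpha(z))^{d+1}}.
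$$
\end{theorem}

\subsection{Kac and Weyl systems}
The Kac and Weyl polynomials in $d$ variables are
$$
\mathbf K_n(z)=\sum_{|k|\le n}\xi_kz^k,\qquad
\mathbf W_n(z)=\sum_{|k|\le n}\xi_k\frac{(\sqrt n\,z)^k}{\sqrt{k!}}.
$$
The next theorem extends to systems both the criterion of~\cite{IZ} and the circular law of~\cite{KZ}.

\begin{theorem}\label{theo:kac}
Let $Z_n$ be the zero cycle of $d$ independent copies of $\mathbf K_n$, respectively of $\mathbf W_n$. Let $\mu$ be the uniform probability measure on the torus $\{|z_1|=\dots=|z_d|=1\}$, respectively on the unit ball of $\C^d$. Then $n^{-d}[Z_n]\to\mu$ a.s.\ if and only if~\eqref{eq:moment} holds, and in probability if and only if~\eqref{eq:tail} holds.
\end{theorem}

\subsection{Power series with an exponential profile}\label{subsec:profile}
With $\xi_k$ as above, consider
\begin{equation}\label{eq:series}
\GGG_n(z)=\sum_{k\in\N_0^d}\xi_kf_{k,n}z^k
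\end{equation}
on an open set $\Omega\subset\C^d$. Let $P\subset\R_+^d$ be closed and convex, and suppose that its interior $P^\circ$ relative to $\R_+^d$ is non-empty. If $\Omega$ meets a coordinate hyperplane, we require $0\in P^\circ$. We impose the following conditions on the numbers $f_{k,n}\in\C$ and on a profile $f:\R_+^d\to[0,\infty)$.
\begin{enumerate}
\item[(A1)] $f>0$ on $P^\circ$ and $f=0$ outside $P$.
\item[(A2)] The restriction of $f$ to $P$ is continuous.
\item[(A3)] $\sup_{|k|\le An}\bigl||f_{k,n}|^{1/n}-f(k/n)\bigr|\to0$ for every $A>0$.
\item[(A4)] For all $z\in\Omega$ and $\eps>0$ there is $A$ such that $|f_{k,n}z^k|\le e^{\eps|k|}$ whenever $n\ge A$ and $|k|\ge An$.
\end{enumerate}
The \emph{potential} of the ensemble is
\begin{equation}\label{eq:V}
V(z)=\sup_{t\in P}\log\bigl(f(t)|z^t|\bigr).
\end{equation}
Off the coordinate hyperplanes, $V(z)=I(\log|z_1|,\dots,\log|z_d|)$, where $I$ is the Legendre--Fenchel transform of $-\log f$. We will see that $V$ is continuous and psh on $\Omega$.

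\begin{theorem}\label{theo:profile}
Let $1\le m\le d$. Let $\GGG_n^1,\dots,\GGG_n^m$ be independent ensembles of the form~\eqref{eq:series} satisfying {\rm(A1)--(A4)} on $\Omega$, with potentials $V_1,\dots,V_m$. Their profiles and coefficient laws may differ. If each law is non-degenerate and satisfies~\eqref{eq:moment}, then the zero cycle $Z_n$ of the system satisfies
\begin{equation}\label{eq:limit}
n^{-m}[Z_n]\longrightarrow dd^cV_1\wedge\dots\wedge dd^cV_m
\end{equation}
almost surely.
\end{theorem}

The hypotheses of the main theorem of \cite[Section~2.5]{KZ} imply (A1)--(A4) with $d=1$, $P=[0,T_0]\cap\R$ and $\Omega=\DDD_{R_0}(0)$. That theorem is therefore the case $d=m=1$, with convergence in probability in place of a.s.\ convergence. For polynomials we can say exactly when~\eqref{eq:limit} holds.

\begin{theorem}\label{theo:converse}
In the setting of Theorem~\ref{theo:profile}, drop the assumption~\eqref{eq:moment}. Suppose that $\Omega=\C^d$ and that, for some $A$, all the ensembles have $f_{k,n}=0$ for $|k|>An$. Then:
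\begin{enumerate}
\item \eqref{eq:limit} holds a.s.\ if and only if all $m$ laws satisfy~\eqref{eq:moment};
\item \eqref{eq:limit} holds in probability if and only if all $m$ laws satisfy~\eqref{eq:tail}.
\end{enumerate}
\end{theorem}

\subsection{Orthogonal polynomials and holomorphic sections}\label{subsec:sections}
Let $X$ be a connected projective manifold of dimension $d$, and let $\LLL$ be a big line bundle on $X$ with a continuous Hermitian metric $\|\cdot\|$. The \emph{ample locus} $X_0$ consists of the points $x$ for which some positive power of $\LLL$ equals $\mathcal A\otimes\mathcal O(E)$, with $\mathcal A$ ample and $E$ an effective divisor avoiding $x$. If $\LLL$ is ample, then $X_0=X$.

Let $K\subset X$ be compact and not locally pluripolar. Let $\tau_n$ be probability measures on $K$ with the Bernstein--Markov property
\begin{equation}\label{eq:BM}
\sup_K\|s\|\le e^{o(n)}\|s\|_{L^2(\tau_n)}\quad\text{uniformly in }s\in H^0(X,\LLL^n).
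\end{equation}
In a local trivialization of $\LLL$, sections become functions, and we put
\begin{equation}\label{eq:extremal}
v=\sup\Bigl\{\tfrac1n\log|s|:\ n\ge1,\ s\in H^0(X,\LLL^n),\ \sup_K\|s\|\le1\Bigr\}.
\end{equation}
This function is locally bounded above~\cite{GZ}. Its upper semicontinuous regularization $V$ is psh and equals $v$ outside a pluripolar set~\cite{BT}. The \emph{equilibrium current} $T=dd^cV$ does not depend on the trivialization.

\begin{theorem}\label{theo:sections}
For each $n$ let $(s_{j,n})_{j\le N_n}$ be any orthonormal basis of $H^0(X,\LLL^n)$ in $L^2(\tau_n)$. Let $\xi_1,\xi_2,\ldots$ be independent copies of a non-degenerate $\xi$, and let $Z_n$ be the zero cycle of $m\le d$ independent copies of $\sum_j\xi_js_{j,n}$. Then $n^{-m}[Z_n]\to T^m$ on $X_0$, almost surely under~\eqref{eq:moment} and in probability under~\eqref{eq:tail}.
\end{theorem}

Taking $\LLL=\mathcal O(1)$ on projective space and $K\subset\C^d$, we obtain polynomials orthonormal in $L^2(e^{-2nQ}\tau_n)$, where $Q$ is any continuous weight on $K$. Then $V$ is the weighted extremal function $V_{K,Q}^*$. Already for $m=1$ the theorem improves on~\cite{BDL}: it gives a.s.\ convergence and needs no regularity of $K$. By the Kac case of Theorem~\ref{theo:kac}, neither condition on $\xi$ can be weakened.

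\subsection{The general result}\label{subsec:general}
Let $\Omega\subset\C^d$ be open, let $\varphi_{k,n}$ be deterministic holomorphic functions on $\Omega$, and let
$$
\GGG_n=\sum_{k\in\N_0^d}\xi_{k,n}\varphi_{k,n}.
$$
Throughout the paper, $L=L_n=\lceil\log^2n\rceil$. Let $V$ be a locally bounded psh function on $\Omega$. We call $\GGG_n$ \emph{admissible with potential $V$} if the following conditions hold.
\begin{enumerate}
\item[(B1)] For all $x\in\Omega$ and $b>V(x)$ there are a neighborhood $B$ of $x$ and $\eta>0$ such that $\sum_ke^{\eta|k|}\sup_B|\varphi_{k,n}|\le e^{bn}$ for large $n$.
\item[(B2)] There is a function $v:\Omega\to\R$, equal to $V$ outside a pluripolar set, with the following property. For all $x\in\Omega$ and $a<v(x)$ there are a neighborhood $B$ of $x$ and, for large $n$, holomorphic functions $g_n$ with $|g_n|\ge e^{an}$ on $B$, such that each $z^jg_n$ with $j\in\N_0^d$, $|j|\le L$, is on $B$ a finite sum $\sum c_k\varphi_{k,n}$ with $\sum|c_k|\le1$.
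\item[(B3)] For each $n$ the $\xi_{k,n}$ are independent. There are $r_0>0$ and $q\in(0,1)$ such that $\P[|\xi_{k,n}-w|\le r_0]\le q$ for all $k$, $n$ and $w\in\C$.
\item[(B4)] For every $\eta>0$ we have $\frac1n\log^+\sup_ke^{-\eta|k|}|\xi_{k,n}|\to0$ a.s., where the supremum is over those $k$ for which $\varphi_{k,n}\not\equiv0$.
\end{enumerate}

\begin{theorem}\label{theo:general}
Let $1\le m\le d$ and let $\GGG_n^1,\dots,\GGG_n^m$ be admissible with potentials $V_1,\dots,V_m$. Suppose that for each $n$ their coefficient families are independent of one another. Then~\eqref{eq:limit} holds a.s. If the convergence in {\rm(B4)} is assumed only in probability, then~\eqref{eq:limit} holds in probability.
\end{theorem}

\begin{remark}
Conditions (B1) and (B2) cannot be replaced by the convergence of $\frac1{2n}\log\sum_k|\varphi_{k,n}|^2$ to $V$. For $\xi_0+\xi_1z^n$ this convergence is uniform, with $V=\log^+|z|$. Yet if $\xi$ has an atom at $0$, then with positive probability there are no zeros for any $n$.
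\end{remark}

Theorem~\ref{theo:general} follows by induction on $m$ from the next statement, which gives convergence of the potentials along an independent analytic set.

\begin{theorem}\label{theo:potential}
Let $\GGG_n$ be admissible with potential $V$, and let $1\le p\le d$. Let $Z_n$ be a random $p$-cycle in $\Omega$, independent of $(\xi_{k,n})_k$. Suppose that $S_n:=n^{p-d}[Z_n]$ converges weakly a.s.\ to a deterministic current $S$ with no mass on pluripolar sets. Then $V$ is continuous at $\sigma_S$-a.e.\ point, and for every compact $K\subset\Omega$,
$$
\int_K\Bigl|\frac1n\log|\GGG_n|-V\Bigr|\,d\sigma_{S_n}\longrightarrow0\quad\text{a.s.}
$$
\end{theorem}

\subsection{Open questions}
We prove necessity only for polynomials with a profile. We do not know whether~\eqref{eq:moment} is necessary for every infinite series in Theorem~\ref{theo:profile} with a non-zero limit, nor for which bases it is necessary in Theorem~\ref{theo:sections}. Our proof also does not give the optimal rate of convergence.

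\section{Proofs: Special cases}\label{sec:special}
We first check the probabilistic conditions when $\xi_{k,n}=\xi_k$ are independent copies of a non-degenerate $\xi$. Choose $r_0$ so that two points of the support of $\xi$ are more than $4r_0$ apart. Every closed disk of radius $r_0$ misses the $r_0$-neighborhood of one of them, which gives (B3).

Under~\eqref{eq:moment}, the sum $\sum_k\P[|\xi_k|>e^{\eta|k|}]$ is finite. Hence $\sup_ke^{-\eta|k|}|\xi_k|<\infty$ a.s., and (B4) holds. If only indices $|k|\le An$ occur, then~\eqref{eq:tail} and a union bound give (B4) in probability. It remains to verify (B1) and (B2) in each case.

\begin{proof}[Proof of Theorem~\ref{theo:profile} and of sufficiency in Theorem~\ref{theo:converse}]
The supremum in~\eqref{eq:V} may be restricted to $P^\circ$. Off the coordinate hyperplanes this follows from (A2). Otherwise $0\in P^\circ$, and then $\gamma t\in P^\circ$ for $t\in P$ and $0<\gamma<1$. Indeed, every point of $\R_+^d$ near $\gamma t$ has the form $\gamma't+(1-\gamma')u$, with $\gamma'$ slightly less than $\gamma$ and $u\in\R_+^d$ small. The claim follows on letting $\gamma\uparrow1$.

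Fix $x\in\Omega$. Apply (A4) at a point $w\in\Omega$ with $|w_i|>|x_i|$ for all $i$. We obtain a bounded neighborhood $B$ of $x$ and numbers $\eta_0,A>0$ such that
\begin{equation}\label{eq:series_tail}
\sup_{z\in B}|f_{k,n}z^k|\le e^{-2\eta_0|k|},\qquad n\ge A,\ |k|\ge An.
\end{equation}
Taking $k=\lfloor nt\rfloor$ and using (A3), we get $f(t)|x^t|\le1$ for $t\in P^\circ$ with $|t|>A$. Thus $V(x)$ is finite.

Let $V(x)<b'<b$. After increasing $A$, the terms with $|k|\ge An$ contribute at most $\frac12e^{bn}$ to the sum in (B1), for every $\eta\le\eta_0$ and all large $n$. The function $(t,z)\mapsto f(t)|z^t|$ is upper semicontinuous. By compactness we can shrink $B$ so that this function is less than $e^{b'}$ for $|t|\le A$ and $z\in B$. By (A3), the remaining terms contribute at most $(An+1)^de^{\eta An}(e^{b'}+o(1))^n$. This proves (B1) if $\eta$ is small.

Let $a<V(x)$. Choose $t\in P^\circ$ and $0<c<f(t)$ with $c|x^t|>e^a$. Note that $t_i=0$ whenever $x_i=0$. Put $k=\lfloor nt\rfloor$ and $g_n=c^nz^k$. Then $|g_n|^{1/n}\to c|z^t|$ uniformly near $x$, so $|g_n|\ge e^{an}$ on a fixed neighborhood of $x$ for large $n$. By (A2) and (A3), $|f_{k+j,n}|\ge c^n$ for all $|j|\le L$ when $n$ is large. This proves (B2) with $v=V$.

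We have shown that whenever $a<V(x)<b$, the psh functions $\frac1n\log\sum_k|f_{k,n}z^k|$ lie between $a$ and $b$ on a fixed neighborhood of $x$ for large $n$. It follows that $V$ is continuous and is their locally uniform limit, hence psh. Theorem~\ref{theo:general} now applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:invariant}]
Stirling's formula gives (A1)--(A3) with
$$
\log f(t)=\alpha\sum_i(t_i-t_i\log t_i)+\alpha\int_0^{|t|}\log(1-\kappa u)\,du,\qquad t\in P.
$$
Here $P=\{|t|\le1\}$ for $\kappa=1$, and $P=\R_+^d$ otherwise. We have $\sum_k|f_{k,n}z^k|^{1/\alpha}=(1+\kappa s_\alpha(z))^{n/\kappa}$, read as $e^{ns_\alpha(z)}$ for $\kappa=0$. This gives (A4).

The supremum in~\eqref{eq:V} is attained at $t_i=|z_i|^{1/\alpha}/(1+\kappa s_\alpha(z))$. Its value is $V=\frac\alpha\kappa\log(1+\kappa s_\alpha)$, read as $\alpha s_\alpha$ for $\kappa=0$. The Hessian of $I$ is $\alpha^{-1}(t_i\delta_{ij}-\kappa t_it_j)$, with determinant $\alpha^{-d}(1-\kappa|t|)\prod t_i$. Off the coordinate hyperplanes, which carry no mass, $(dd^cV)^d$ has density $d!\,(2\pi)^{-d}|z_1\cdots z_d|^{-2}\det I''$. This is the stated formula.
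\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:kac}]
Apply Theorem~\ref{theo:converse} with $P=\{|t|\le1\}$. In the Kac case $V=\max_i\log^+|z_i|$, and $(dd^cV)^d$ is the Haar measure of the torus. In the Weyl case $V=\frac12|z|^2$ for $|z|\le1$ and $V=\frac12+\log|z|$ for $|z|\ge1$. The measure $(dd^cV)^d$ has total mass $1$. It has density $d!/\pi^d$ on the unit ball, whose volume is $\pi^d/d!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sections}]
Fix $x_0\in X_0$ and write $\LLL^l=\mathcal A\otimes\mathcal O(E)$ with $x_0\notin E$. The bundles $\mathcal A^j\otimes\LLL^r$, $0\le r<l$, are very ample for large $j$. Hence there is $\nu$ such that, for all $r\ge\nu$, the sections of $\LLL^r$ generate $1$-jets at every point outside $E$.

Choose $e_0,\dots,e_d\in H^0(X,\LLL^\nu)$ such that $e_0\ne0$ and $z_i=e_i/e_0$ are coordinates on a neighborhood $\Omega\subset X\setminus E$ of $x_0$, on which $\LLL$ is trivial. It suffices to work in this chart. Using a multiple of $e_0$ in~\eqref{eq:extremal}, we see that $v$ and $V$ are locally bounded on $\Omega$.

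Enumerate $\N_0^d$ in order of non-decreasing $|k|$, and relabel the bases and the variables $\xi_j$ accordingly. Since $N_n=O(n^d)$, only indices $|k|\le An$ occur. By~\eqref{eq:BM} and~\eqref{eq:extremal}, $|s_{j,n}|\le e^{nV+o(n)}$. Since $V$ is upper semicontinuous, (B1) follows.

Let $x\in\Omega$ and $a<a'<v(x)$. Choose $N$ and $s\in H^0(X,\LLL^N)$ with $\sup_K\|s\|\le1$ and $|s(x)|>e^{a'N}$. For $\nu\le r<\nu+N$ choose $w_r\in H^0(X,\LLL^r)$ with $w_r(x)\ne0$. For large $n$ write $n=uN+r+\nu L$ with $u\in\N$ and $r$ in this range, and put
$$
g_n=e^{-\sqrt n}\,s^u\,w_r\,e_0^L .
$$
Then $|g_n|\ge e^{a'n-o(n)}$ on a fixed neighborhood of $x$. For $|j|\le L$, the function $z^jg_n$ represents a global section of $\LLL^n$ whose norm on $K$ is at most $e^{-\sqrt n}C^{L+1}$. By Parseval's identity, its coefficients in the basis have $\ell^1$-norm at most $\sqrt{N_n}\,e^{-\sqrt n}C^{L+1}$, which tends to $0$. This proves (B2), and Theorem~\ref{theo:general} applies.
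\end{proof}

\section{Lower bound on an analytic set}\label{sec:lower}

\subsection{The estimate}
Fix a ball $B\subset\C^d$ of radius $R$ and a number $\theta>0$. Let $\FFF_n=\sum_k\xi_kh_k$, where the $\xi_k=\xi_{k,n}$ satisfy (B3) and the $h_k=h_{k,n}$ are bounded holomorphic functions on $2B$. Assume that
\begin{equation}\label{eq:monomials}
\text{each $z^j$ with $|j|\le L$ is a finite sum $\textstyle\sum c_kh_k$ with $\textstyle\sum|c_k|\le1$.}
\end{equation}
In the application, $\FFF_n=\GGG_n/g_n$. Define an event $\UUU_n$ and, on this event, a function $\Phi_n:2B\to[0,\infty]$ by
$$
\UUU_n=\Bigl\{\sum_k|\xi_k|\sup_{2B}|h_k|\le e^{\theta n}\Bigr\},\qquad
\Phi_n=\Bigl(-\frac1n\log|\FFF_n|-6\theta\Bigr)^+.
$$
In this section the constants $c,C>0$, the implied constants and the meaning of ``large $n$'' depend only on $d,B,\theta,r_0,q$.

\begin{proposition}\label{prop:lower}
Let $n$ be large and $1\le p\le d$. For every deterministic $p$-cycle $Z$ in $2B$ with $\sigma_Z(2B)\le n^d$,
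$$
\P\Bigl[\UUU_n\cap\Bigl\{\int_B\Phi_n\,d\sigma_Z>\frac1n\Bigr\}\Bigr]\le e^{-cL}.
$$
\end{proposition}

The proof represents $Z$ locally as a branched covering of polynomially bounded degree. We show that $\Phi_n$ vanishes except above a set of measure at most $e^{-cL}$, and that its sum over the fibers has polynomially bounded $L^2$-norm. Since $e^{-cL}$ decays faster than any power of $n$, the Cauchy--Schwarz inequality then gives the result. We use the two scales
$$
\rho=e^{-L},\qquad s=e^{-L/2}.
$$

\subsection{Small values at many points}
The first lemma is a quantitative form of Odlyzko's bound~\cite{O} for the probability that a random vector lies in a given subspace. Anti-concentration at several points was used to prove a.s.\ convergence, for critical points of random polynomials, in~\cite{AMP,MV}.

\begin{lemma}\label{lem:points}
For large $n$ and all $y_1,\dots,y_L\in2B$ with mutual distances at least $\rho^2$,
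$$
\P\bigl[\UUU_n\cap\{\max_i|\FFF_n(y_i)|\le e^{-\theta n}\}\bigr]\le q^L.
$$
\end{lemma}

\begin{proof}
Put $v_k=(h_k(y_1),\dots,h_k(y_L))\in\C^L$. The polynomial
$$
\prod_{j\ne i}\frac{\langle z-y_j,\,y_i-y_j\rangle}{|y_i-y_j|^2}
$$
equals $1$ at $y_i$ and vanishes at the other points. It has degree $L-1$, and its coefficients have $\ell^1$-norm at most $1/\gamma$, where $\gamma=(\rho^2/C)^L=e^{-o(n)}$. By~\eqref{eq:monomials}, $\gamma$ times each standard basis vector of $\C^L$ has the form $\sum c_kv_k$ with $\sum|c_k|\le1$. Therefore, for every unit vector $w\in\C^L$ there is $k$ with $|\langle v_k,w\rangle|\ge\gamma/\sqrt L$.

We can thus choose recursively unit vectors $w_1,\dots,w_L$ and indices $k_1,\dots,k_L$ such that
$$
w_j\perp v_{k_1},\dots,v_{k_{j-1}},\qquad|\langle v_{k_j},w_j\rangle|\ge\gamma/\sqrt L.
$$
The indices are necessarily distinct. Condition on all the other variables $\xi_k$. We may assume that their contribution to $\sum\xi_kv_k$ converges absolutely, since otherwise $\UUU_n$ fails.

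On the event in question, $|\langle\sum_k\xi_kv_k,w_j\rangle|\le\sqrt Le^{-\theta n}$ for every $j$. The $j$-th inequality does not involve $\xi_{k_1},\dots,\xi_{k_{j-1}}$. It confines $\xi_{k_j}$ to a disk of radius $L\gamma^{-1}e^{-\theta n}\le r_0$ whose center is determined by $\xi_{k_{j+1}},\dots,\xi_{k_L}$. Revealing $\xi_{k_L},\dots,\xi_{k_1}$ in this order and using (B3) at each step, we obtain the bound $q^L$.
\end{proof}

\subsection{Small values on an analytic disk}

\begin{lemma}\label{lem:disk}
Let $n$ be large. Let $\phi:\DDD_{8s}(t_0)\to2B$ be holomorphic with $|\phi(t)-\phi(t')|\ge|t-t'|$ for all $t,t'$. Then
$$
\E\Bigl[\ind_{\UUU_n}\,\lambda\{t\in\DDD_s(t_0):|\FFF_n(\phi(t))|\le e^{-5\theta n}\}\Bigr]\le Cs^2(q^L+n\rho).
$$
\end{lemma}

\begin{proof}
We work on $\UUU_n$, where $H=\FFF_n\circ\phi$ satisfies $|H|\le e^{\theta n}$. Call $t\in\DDD_s(t_0)$ \emph{deep} if $|H|\le e^{-\theta n}$ on the closure of $\DDD_\rho(t)$. Apply Lemma~\ref{lem:points} to the images of $L$ equally spaced points on the boundary of this disk. It shows that, for fixed $t$, the probability that $\UUU_n$ occurs and $t$ is deep is at most $q^L$. In particular, the event that $t_0$ is deep contributes at most $\pi s^2q^L$ to the expectation.

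Suppose that $t_0$ is not deep. Then $|H(t_1)|>e^{-\theta n}$ for some $t_1$ with $|t_1-t_0|\le\rho$. By Jensen's formula on $\DDD_{6s}(t_1)$, the function $H$ has at most $2\theta n/\log2$ zeros in $\DDD_{3s}(t_1)\supset\DDD_{2s}(t_0)$. The points of $\DDD_s(t_0)$ within distance $2\rho$ of a zero therefore form a set of area at most $Cn\rho^2=Cs^2n\rho$.

Let $t\in\DDD_s(t_0)$ be any other point with $|H(t)|\le e^{-5\theta n}$. The function $\theta n-\log|H|$ is non-negative and harmonic on $\DDD_{2\rho}(t)$, and is at least $6\theta n$ at the center. By Harnack's inequality it is at least $2\theta n$ on the closure of $\DDD_\rho(t)$. Hence $t$ is deep. By Fubini's theorem, the deep points contribute at most $\pi s^2q^L$ to the expectation.
\end{proof}

\subsection{Proper projections}
The next lemma is a variant of Binyamini's construction of Weierstrass polydisks from a volume bound \cite[Section~3]{Bi}; see also~\cite{BN}. We need all coordinate projections to be proper at once. Put $r_1=\min(R,1)/(10d)$, and write $z_J=(z_j)_{j\in J}$ for $J\subset\{1,\dots,d\}$.

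\begin{lemma}\label{lem:projection}
There is $c_0>0$ such that the following holds with $\delta=c_0n^{-d}$. For every $Z$ as in Proposition~\ref{prop:lower} and every $x\in B$, there are $r\in[r_1,2r_1]$ and unitary coordinates centered at $x$ in which $Z$ misses all the sets
$$
\Gamma_J=\{|z_J|\le\delta,\ |z_{J^c}|=r\},\qquad \#J=p.
$$
\end{lemma}

\begin{proof}
For $p=d$ the set $\Gamma_J$ is empty, so let $p<d$. Place the origin at $x$ and assume $\delta\le r_1/4$. Let $Y$ be a maximal $\delta$-separated subset of $Z\cap B(0,3r_1)$. The balls $B(y,\delta/2)$, $y\in Y$, are disjoint and lie in $2B$. By Lelong's lower bound for the volume~\cite{C}, each has $\sigma_Z$-measure at least $\pi^p(\delta/2)^{2p}/p!$. Thus $\#Y\le Cn^d\delta^{-2p}$.

Choose the unitary frame according to Haar measure and, independently, choose $r$ uniformly in $[r_1,2r_1]$. If $Z$ meets $\Gamma_J$, then some $y\in Y$ satisfies
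$$
\bigl||y|-r\bigr|\le2\delta\qquad\text{and}\qquad|y_J|\le2\delta.
$$
Fix $y$. The first event has probability at most $C\delta$, and is impossible unless $|y|\ge r_1/2$. In that case the second has probability at most $C\delta^{2p}$, because $|y_J|^2/|y|^2$ has the Beta$(p,d-p)$ distribution. The two events are independent. Summing over $y$ and $J$, we find that the probability of failure is at most $Cn^d\delta=Cc_0$, with $C$ independent of $c_0$. This is less than $1$ for small $c_0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}
Cover $B$ by $n^{O(1)}$ balls $B(x,\delta/8)$ with $x\in B$. Fix one of them, and take the coordinates and the radius $r$ given by Lemma~\ref{lem:projection}.

For each $J$, the projection $z\mapsto z_J$ from $Z\cap\{|z_J|<\delta,\ |z_{J^c}|<r\}$ to the ball $\{y\in\C^p:|y|<\delta\}$ is proper. It is therefore a finite branched covering; see~\cite{C}. Its fibers $Z_y^J$, counted with multiplicities, have a constant number $D$ of points. For every function $\psi$ holomorphic on the cylinder, $y\mapsto\prod_{z\in Z_y^J}\psi(z)$ is holomorphic. Projection does not increase volume, so
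$$
D\le Cn^d\delta^{-2p}=n^{O(1)}.
$$
The form $\beta^p/p!$ is the sum over $J$ of the pullbacks of the volume form of $\C^p$. Hence, with $\Delta=\{y\in\C^p:|y|<\delta/8\}$,
$$
\int_{B(x,\delta/8)}\Phi_n\,d\sigma_Z\le\sum_J\int_\Delta\sum_{z\in Z_y^J}\Phi_n(z)\,\lambda(dy).
$$
There are $n^{O(1)}$ pairs $(x,J)$. It thus suffices to prove, for each of them, that
\begin{equation}\label{eq:cylinder}
\P\Bigl[\UUU_n\cap\Bigl\{\int_\Delta\sum_{z\in Z_y^J}\Phi_n(z)\,\lambda(dy)>e^{-cL}\Bigr\}\Bigr]\le e^{-cL}.
\end{equation}
We may assume that $D\ge1$ and $J=\{1,\dots,p\}$, and we drop the superscript $J$. Put
$$
E=\{y\in\Delta:\ \Phi_n(z)>0\text{ for some }z\in Z_y\}.
$$

\medskip\noindent
\emph{Step 1: Approximation of the fibers by algebraic functions.}
The volume of $Z$ does not control the amount of branching, so we pass to a nearby algebraic set. Write $y=(t,y')$ with $t\in\C$, and fix $y'\in\C^{p-1}$ with $|y'|<\delta/8$. For $p<j\le d$ let
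$$
W_j(t,w)=\prod_{z\in Z_{(t,y')}}(w-z_j).
$$
This is a monic polynomial of degree $D$ in $w$, with coefficients holomorphic in $|t|<\delta/2$. For $|w|\le2r$ we have $|W_j|\le(3r)^D\le1$. Let $\widetilde W_j$ be its Taylor polynomial in $t$ of degree $N=n^2D$, which is again monic of degree $D$ in $w$. Cauchy's estimates give
\begin{equation}\label{eq:taylor}
|W_j(t,w)-\widetilde W_j(t,w)|\le2^{-n^2D},\qquad|t|\le\delta/4,\ |w|\le2r.
\end{equation}
For $|t|\le\delta/4$ this has two consequences. First, $|W_j|\ge r^D$ on $|w|=2r$, so by Rouch\'e's theorem all roots of $\widetilde W_j(t,\cdot)$ lie in $|w|<2r$. Second, evaluating~\eqref{eq:taylor} at a root of $W_j(t,\cdot)$ shows that this root is within $2^{-n^2}$ of a root of $\widetilde W_j(t,\cdot)$.

Take the product of the distinct irreducible factors of $\widetilde W_j$ in $\C[t,w]$, each normalized to be monic in $w$. Its discriminant with respect to $w$ is a non-zero polynomial in $t$ of degree at most $2DN$. Let $\Sigma$ be the set of zeros of these discriminants, for all $j$. Then $\#\Sigma\le2dDN=n^{O(1)}$. On a disk in $\{|t|<\delta/4\}\setminus\Sigma$, the distinct roots of each $\widetilde W_j$ are holomorphic functions of $t$.

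On such a disk we therefore obtain at most $D^d$ deterministic holomorphic maps
$$
\phi(t)=(t,y',w_{p+1}(t),\dots,w_d(t))
$$
such that every point of $Z_{(t,y')}$ is within $\sqrt d\,2^{-n^2}$ of one of the points $\phi(t)$. If $p=d$, then $\Sigma$ is empty and the only map is $\phi(t)=(t,y')$. All these points lie within $\delta+2r\sqrt d\le R/2$ of $x$, hence in $\frac32B$. Also, $|\phi(t)-\phi(t')|\ge|t-t'|$.

\medskip\noindent
\emph{Step 2: The set $E$ is small.}
On $\UUU_n$, the function $\FFF_n$ is Lipschitz on $\frac32B$ with constant $Ce^{\theta n}$. If $(t,y')\in E$, then $|\FFF_n|<e^{-6\theta n}$ at some point of the fiber. So if $t$ lies in a disk as in Step~1, then $|\FFF_n(\phi(t))|\le e^{-5\theta n}$ for one of the maps $\phi$.

Cover $\{|t|<\delta/8\}$ by at most $Cs^{-2}$ disks $\DDD_s(t_0)$ with $|t_0|<\delta/8$. For large $n$ we have $8s<\delta/8$. The disks for which $\DDD_{8s}(t_0)$ meets $\Sigma$ cover an area of at most $\pi(9s)^2\#\Sigma$. On each remaining disk we apply Lemma~\ref{lem:disk} to every map $\phi$. Integrating over $y'$, we obtain
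$$
\E[\ind_{\UUU_n}\lambda(E)]\le Cs^2dDN+CD^d(q^L+n\rho)\le e^{-2c_1L}
$$
for some $c_1>0$. By Markov's inequality,
\begin{equation}\label{eq:E}
\P\bigl[\UUU_n\cap\{\lambda(E)>e^{-c_1L}\}\bigr]\le e^{-c_1L}.
\end{equation}

\medskip\noindent
\emph{Step 3: Integration over $E$.}
Suppose that $\UUU_n$ occurs and that $\lambda(E)\le e^{-c_1L}$. For $|y|<\delta$ put
$$
\Psi(y)=\frac1{8\theta D}\sum_{z\in Z_y}\Bigl(\theta-\frac1n\log|\FFF_n(z)|\Bigr)\ge0.
$$
Since $\lambda(E)<\lambda(\Delta)$ for large $n$, there is $y_0\in\Delta\setminus E$, and $\Psi(y_0)\le7/8$. The function $-\Psi$ is psh, because $\prod_{z\in Z_y}\FFF_n(z)$ is holomorphic in $y$.

We use \cite[Theorem~4.4.5]{H}: if $\psi$ is psh on the unit ball of $\C^p$, with $\psi(0)=0$ and $\psi<1$, then $\int_{|w|<1/2}e^{-\psi}\,d\lambda$ is bounded by a constant depending only on $p$. Apply this to $\psi(w)=\Psi(y_0)-\Psi(y_0+\delta w/2)$. Since $\Delta\subset B(y_0,\delta/4)$, we get $\int_\Delta e^{\Psi}d\lambda\le C$, and hence $\int_\Delta\Psi^2d\lambda\le C$. Consequently,
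$$
\int_\Delta\sum_{z\in Z_y}\Phi_n(z)\,\lambda(dy)\le8\theta D\int_E\Psi\,d\lambda\le CD\lambda(E)^{1/2}\le e^{-c_1L/4}.
$$
Together with~\eqref{eq:E}, this proves~\eqref{eq:cylinder}.\qed

\section{Proof of Theorem~\ref{theo:general} and related results}\label{sec:general}

\subsection{Proof of Theorem~\ref{theo:potential}}
Write $u_n=\frac1n\log|\GGG_n|$. If the property in (B2) holds with the number $a$ on an open set, then $\sum_k|\varphi_{k,n}|\ge|g_n|\ge e^{an}$ there. By (B1), it follows that $V\ge a$ on that set. In particular $v\le V$.

For $a<b$, call a ball $B$ with $2B\Subset\Omega$ an \emph{$(a,b)$-ball} if, on $2B$, the properties in (B1) and (B2) hold with these numbers and $a\le V\le b$. Since $V$ is upper semicontinuous, $x$ is the center of an $(a,b)$-ball whenever $a<v(x)$ and $b>V(x)$. Hence $V$ is continuous at every point of $\{v=V\}$, a set of full $\sigma_S$-measure.

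Fix an $(a,b)$-ball $B$. We apply Section~\ref{sec:lower} to $\FFF_n=\GGG_n/g_n$ with $\theta=2(b-a)$, and denote the resulting function $\Phi_n$ by $\Phi_n^B$. Condition~\eqref{eq:monomials} holds by (B2). By (B1) and (B4), a.s.\ for large $n$,
$$
\sum_k|\xi_{k,n}|\sup_{2B}|\varphi_{k,n}|\le e^{(2b-a)n}.
$$
Then $\UUU_n$ occurs, and on $B$ we have $a-6\theta-\Phi_n^B\le u_n\le2b-a$.

Since $S_n$ converges and $p\ge1$, we also have $\sigma_{Z_n}(2B)\le n^d$ a.s.\ for large $n$. The bound in Proposition~\ref{prop:lower} is uniform in $Z$, so by independence it can be applied conditionally on $Z_n$. As $\sum_ne^{-cL_n}<\infty$, the Borel--Cantelli lemma shows that a.s., for all large $n$,
\begin{equation}\label{eq:ball}
|u_n-V|\le13(b-a)+\Phi_n^B\ \text{ on }B,\qquad\int_B\Phi_n^B\,d\sigma_{S_n}\le\frac1n.
\end{equation}

Cover $K$ by finitely many $(a,b)$-balls, and let $M$ be the largest value of $b-a$ among them. Let $\eps>0$. The $(a,b)$-balls with $b-a\le\eps$ cover $\{v=V\}$. So finitely many of them have a union $O$ with $\sigma_S(K\setminus O)\le\eps$. Use~\eqref{eq:ball} for the second family on $K\cap O$ and for the first family on $K\setminus O$. The sets $K$ and $K\setminus O$ are compact, and $\sigma_{S_n}\to\sigma_S$ vaguely. We obtain
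$$
\limsup_{n\to\infty}\int_K|u_n-V|\,d\sigma_{S_n}\le13\eps\,\sigma_S(K)+13M\eps\quad\text{a.s.}
$$
It remains to let $\eps\downarrow0$ along a sequence.\qed

\subsection{Proof of Theorem~\ref{theo:general}}
We use induction on $m$, starting from the empty system, whose zero cycle is $\Omega$. Let $S=dd^cV_1\wedge\dots\wedge dd^cV_{m-1}$, and fix open sets $U'\Subset U\Subset\Omega$. Let $Z_n'$ be the zero cycle in $U$ of the first $m-1$ series if they converge and form a proper system there. Otherwise let $Z_n'$ be empty. By~\eqref{eq:PL}, it is a measurable function of their coefficients, so it is independent of the coefficients of $\GGG_n^m$. By the induction hypothesis, $S_n=n^{1-m}[Z_n']\to S$ a.s.\ on $U$.

Apply Theorem~\ref{theo:potential} on $U$ with $p=d-m+1$. Writing $u_n=\frac1n\log|\GGG_n^m|$, we get
$$
\int_{U'}|u_n-V_m|\,d\sigma_{S_n}\to0\quad\text{a.s.}
$$
In particular, the integral is finite for large $n$. Then $\GGG_n^m$ vanishes identically on no component of $Z_n'\cap U'$, so the full system is proper on $U'$. Moreover, $(u_n-V_m)S_n\to0$ on $U'$.

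The function $V_m$ is locally bounded and continuous $\sigma_S$-a.e. On compact sets it can thus be enclosed between two continuous functions whose difference has arbitrarily small $\sigma_S$-integral. Since $\sigma_{S_n}$ dominates the coefficients of $S_n$, this gives $V_mS_n\to V_mS$. By~\eqref{eq:PL}, a.s.\ on $U'$,
$$
n^{-m}[Z_n]=dd^c(u_nS_n)\longrightarrow dd^c(V_mS)=dd^cV_m\wedge S.
$$
Exhausting $\Omega$ by countably many sets $U'$ completes the induction.

The whole argument is valid along any deterministic subsequence. Suppose that (B4) holds in probability. By a diagonal argument over $\eta=1,\frac12,\frac13,\ldots$, every subsequence has a further subsequence along which (B4) holds a.s.\ for all $m$ ensembles. This proves the last assertion.\qed

\subsection{Proof of necessity in Theorem~\ref{theo:converse}}
As in the one-variable arguments of~\cite{IZ,BD}, we show that a single term dominates the polynomial too often.

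We first check that the limit in~\eqref{eq:limit} is non-zero. Since $\Omega=\C^d$, we have $0\in P^\circ$, so each potential $V$ tends to $+\infty$ at infinity. Suppose that $S$ is a closed positive current of bidimension $(p,p)$, $p\ge1$, with $dd^cV\wedge S=0$. For $c\in\R$ put $w=\max(V,c)-V$. The current $dd^c(wS)$ is positive and compactly supported. Its pairing with $\beta^{p-1}$ is zero, so it vanishes. Pairing it with $|z|^2\beta^{p-1}$ gives $\int w\,d\sigma_S=0$. Since $c$ is arbitrary, $S=0$. By induction, the limit is non-zero.

The limit has no mass on the coordinate hyperplanes. It is therefore non-zero on some test form supported in a compact set $K\subset(\C\setminus\{0\})^d$. Thus, if~\eqref{eq:limit} holds a.s.\ along a subsequence, then a.s.\ each of the $m$ polynomials has a zero in $K$ for all large $n$ in that subsequence.

Fix one of the polynomials, say $\GGG_n$, and put $Y_k=\log(1+|\xi_k|)$ and $Y=Y_0$. Choose a closed cube $Q\subset P^\circ\cap(0,\infty)^d$ so small that the sets $2^jQ$, $j\in\N$, are disjoint. Let $N_n$ be the number of indices with $|k|\le An$, and $N_n'$ the number of indices in $nQ$. Both are of order $n^d$.

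By (A1)--(A3), for large $n$ and $z\in K$ we have $|f_{k,n}z^k|\le e^{Cn}$ for all $k$, and $|f_{k,n}z^k|\ge e^{-Cn}$ for $k\in nQ$. Put $M=2C+1$. For $h\ge0$, let $\mathcal D_n(h)$ be the event that $Y_k\ge h+Mn$ for some $k\in nQ$, while $Y_l\le h$ for all other $l$ with $|l|\le An$. For large $n$, on this event the $k$-th term exceeds the sum of all the others on $K$. So $\GGG_n$ has no zero in $K$. Moreover,
\begin{equation}\label{eq:dominant}
\P[\mathcal D_n(h)]=N_n'\,\P[Y\ge h+Mn]\,(1-\P[Y>h])^{N_n-1}.
\end{equation}

\medskip\noindent
\emph{Case 1: \eqref{eq:tail} fails.}
For $x\ge1$ let $b(x)=\min\{h\ge0:\P[Y>h]\le x^{-d}\}$. Then $\P[Y\ge b(x)]\ge x^{-d}$. The failure of~\eqref{eq:tail} implies $\limsup_{x\to\infty}b(x)/x>0$. Since $b$ is non-decreasing, there is $\gamma>0$ such that $b(2^{j+1})-b(2^j)\ge\gamma2^j$ for infinitely many $j$. For these $j$ take $n=\lfloor\gamma2^j/M\rfloor$ and $h=b(2^j)$. By~\eqref{eq:dominant}, for large $j$,
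$$
\P[\mathcal D_n(h)]\ge N_n'\,2^{-(j+1)d}(1-2^{-jd})^{N_n}\ge c>0.
$$
Along any subsequence of these $n$, infinitely many of the events occur with probability at least $c$. Hence~\eqref{eq:limit} holds neither in probability nor a.s.

\medskip\noindent
\emph{Case 2: \eqref{eq:tail} holds and~\eqref{eq:moment} fails.}
For $n=2^j$ put $\mathcal E_j=\mathcal D_n(n)$ and $p_j=N_n'\,\P[Y\ge(M+1)n]$. Since $\E Y^d=\infty$, we have $\sum_jp_j=\infty$. By~\eqref{eq:tail} and~\eqref{eq:dominant}, $\P[\mathcal E_j]\sim p_j$.

The event $\mathcal E_j$ is contained in the event that $Y_k\ge(M+1)2^j$ for some $k\in2^jQ$. These larger events are independent and have probabilities at most $p_j$. Hence $\P[\mathcal E_i\cap\mathcal E_j]\le p_ip_j$ for $i\ne j$. The Kochen--Stone inequality~\cite{KS} gives
$$
\P[\mathcal E_j\text{ infinitely often}]\ge\limsup_{l\to\infty}\frac{\bigl(\sum_{j\le l}\P[\mathcal E_j]\bigr)^2}{\sum_{i,j\le l}\P[\mathcal E_i\cap\mathcal E_j]}=1.
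$$
Therefore~\eqref{eq:limit} does not hold a.s.\qed

\end{document}
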